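\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{Greedoids from shortest flames in polymatroidal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jo\'o proved that the flames in a rooted digraph form a greedoid whose bases preserve the local edge-connectivities from the root. We extend this to digraphs with edge lengths and an arbitrary matroid on the outgoing edges of each vertex. The shortest flames form a greedoid, and its bases preserve the minimum length of $j$ independent paths from the root to every vertex, for every $j$. In the fractional setting the corresponding optimal vectors are the common bases of two polymatroids, so a cheapest one can be found in strongly polynomial time. If the ingoing edges are constrained as well, then Lov\'asz' flame theorem fails. For matroids representable over a common field we determine the sharp in-degree bound that replaces it. These results answer a question of Jo\'o on polymatroidal flows.
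\end{abstract}

\maketitle

\section{Introduction}

How sparse can a subgraph be if it has to offer routes from a given root that are as good as those of the whole digraph? Let $D=(V,E)$ be a digraph with root $r$, and let $\lambda_D(v)$ be the maximum number of edge-disjoint $r\to v$ paths. A subgraph $F$ with $\lambda_F=\lambda_D$ needs in-degree $\varrho_F(v)\geq\lambda_D(v)$ at each $v\in V-r$. Lov\'asz \cite{lovasz} showed that equality can be achieved at all vertices at once. Following Calvillo-Vives \cite{calvillo}, we call $F$ a \emph{flame} if $\lambda_F(v)=\varrho_F(v)$ for every $v\in V-r$. Jo\'o found the exchange property behind Lov\'asz' theorem.

\begin{thm}[Jo\'o, Theorem 1.2 of \cite{joo}]\label{joo thm}
The flames in $D$ form a greedoid on $E$, and every base $F$ of this greedoid satisfies $\lambda_F=\lambda_D$.
\end{thm}

Szeszl\'er \cite{szeszler} proved that for acyclic $D$ these bases are the bases of a matroid. Jank\'o and Jo\'o \cite{janko} showed that infinite flames can also be built one edge at a time. A separate line of work deals with lengths. Bil\`o, D'Angelo, Gual\`a, Leucci, Proietti and Rossi \cite{bilo} proved that a subgraph with in-degrees $\min\{p,\lambda_D(v)\}$ suffices to contain a shortest system of that many edge-disjoint paths to each $v$. They also treat vertex-disjoint paths, and the case $p=2$ is due to Suurballe and Tarjan \cite{suurballe}. Finally, Jo\'o asked \cite[Question 5.2]{joo} whether his fractional version of Lov\'asz' theorem extends to the polymatroidal flows of Hassin \cite{hassin} and Lawler and Martel \cite{lawler}. In this model the outgoing edges of each vertex share a submodular capacity, and so do the ingoing ones.

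We extend Theorem \ref{joo thm} to lengths and to constraints on the outgoing edges simultaneously. Let $\ell\in\R_+^E$, and for each $u\in V$ let $M_u$ be a matroid on the edges leaving $u$. A system of edge-disjoint $r\to v$ paths is \emph{admissible} if for every $u$ the edges leaving $u$ that it uses are independent in $M_u$. From now on $\lambda_F(v)$ denotes the maximum size of an admissible system in $F$, and flames are defined by means of this quantity. Let $d_F(v,j)$ be the minimum total length of an admissible system of $j$ such paths in $F$, or $\infty$ if there is none. For a flame $F$ put
\[ L(F):=\sum_{v\in V-r}d_F(v,\varrho_F(v)). \]
We call $F$ a \emph{shortest flame} if it minimizes $L$ among the flames in $D$ with $|F|$ edges.

\begin{thm}\label{main}
For arbitrary matroids $M_u$ and lengths $\ell\in\R_+^E$, the shortest flames form a greedoid on $E$. Its bases are exactly those $F\subseteq E$ that satisfy
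\[ \varrho_F(v)=\lambda_D(v)\quad\text{and}\quad d_F(v,j)=d_D(v,j)\qquad\text{for all }v\in V-r\text{ and all }j. \]
\end{thm}

For $\ell=0$ every flame is shortest, so the set of all flames is a greedoid as well. If moreover the matroids are free, we get Theorem \ref{joo thm}. The theorem also shows that the greedy algorithm is optimal for the non-linear objective $L$: if we start from $\varnothing$ and always add an edge that yields a flame with the least $L$, then every flame on the way is shortest. When $M_r$ is uniform of rank one and the other matroids are free, this is Dijkstra's algorithm.

In Section \ref{sec frac} we allow real capacities and polymatroids. We show that the fractional analogues of the bases above are the common bases of two polymatroids, and that one polymatroid suffices if no directed cycle has length zero. The latter contains Szeszl\'er's theorem. Consequently a base of minimum weight can be found in strongly polynomial time, for weights unrelated to $\ell$. The weighted problem in \cite[Question 5.1]{joo} is the case of zero lengths and free matroids.

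Constraints on the ingoing edges behave differently. Suppose that each $u$ also has a matroid $N_u$ on the edges entering it. In this setting $\lambda_F(v)$ is the maximum size of a system of edge-disjoint $r\to v$ paths in $F$ that obeys all the matroids $M_u$ and $N_u$. Let $\mu_F(v)$ be the same maximum when the matroid $N_v$ of the target is disregarded.

\begin{thm}\label{ingoing}
Let $F\subseteq E$ be minimal subject to $\lambda_F=\lambda_D$.
\begin{enumerate}[label=(\alph*)]
\item If all the matroids $M_u$ and $N_u$ are representable over a common field, then
\[ \varrho_F(v)\leq\lambda_D(v)\bigl(\mu_D(v)-\lambda_D(v)+1\bigr)\qquad\text{for every }v\in V-r. \]
\item This bound is attained for all values $1\leq\lambda_D(v)\leq\mu_D(v)$, even when $N_v$ is a partition matroid and all the other matroids are free.
\item For arbitrary matroids we have $\varrho_F(v)<\binom{\lambda_D(v)+\mu_D(v)}{\lambda_D(v)}$, but no polynomial in $\mu_D(v)$ bounds $\varrho_F(v)$.
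\end{enumerate}
The lower bounds in (b) and (c) hold for every choice of $F$.
\end{thm}

If the matroids $N_v$ are free, then $\mu_D=\lambda_D$ and (a) gives the bound of Lov\'asz. Thus the answer to Jo\'o's question is positive for constraints on the outgoing edges and negative for the full model. We also show that, with $\mu$ in the role of $\lambda$, the uniform matroids are precisely the ones that may be imposed on the ingoing edges in Theorem \ref{main} (Proposition \ref{uniform}).

\section{Notation}

All our structures are finite. A family $\mathcal F\subseteq 2^E$ containing $\varnothing$ is a \emph{greedoid} if for all $F,H\in\mathcal F$ with $|F|<|H|$ some $e\in H\setminus F$ satisfies $F+e\in\mathcal F$. Its maximal members are its \emph{bases}. The digraph $D=(V,E)$ may have parallel edges, has no loops, and has no edge entering $r$. The tail and head of $e$ are $e^-$ and $e^+$. The sets of edges entering and leaving $u$ are $\In(u)$ and $\Out(u)$. Subgraphs are spanning, and we identify a subgraph with its edge set $F$ and with the characteristic vector $\chi_F$. For a vector $x$ we put $x(A):=\sum_{e\in A}x(e)$ and $\varrho_x(u):=x(\In(u))$. Coordinatewise maximum and minimum are denoted by $\vee$ and $\wedge$, and the rank function of a matroid $M$ by $\rk_M$.

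A \emph{polymatroid function} on $S$ is a monotone submodular $\beta\colon 2^S\to\R_+$ with $\beta(\varnothing)=0$. Its \emph{polymatroid} is $P(\beta):=\{y\in\R_+^S: y(A)\leq\beta(A)\text{ for all }A\subseteq S\}$, whose maximal vectors are called \emph{bases}. By Edmonds' greedy theorem \cite{edmonds}, every $a\in\R^S$ satisfies
\begin{equation}\label{greedy}
\max\{ay: y\in P(\beta)\}=\int_0^\infty\beta(\{e:a(e)>\theta\})\,d\theta .
\end{equation}
Standard facts about matroids and polymatroids can be found in \cite[Part IV]{schrijver}.

In Sections \ref{sec greedoid} and \ref{sec frac} we fix $\ell\in\R_+^E$ and a polymatroid function $\beta_u$ on $\Out(u)$ for each $u\in V$. For $v\in V-r$, an \emph{$r\to v$ flow} is an $x\in\R_+^E$ that vanishes on $\Out(v)$ and satisfies $x(\In(u))=x(\Out(u))$ for $u\neq r,v$. Its \emph{amount} is $\varrho_x(v)$. It is \emph{admissible} if its restriction to $\Out(u)$ lies in $P(\beta_u)$ for every $u$. For $f\in\R_+^E$ and $s,t\geq0$ we define
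\[ \lambda_f(v):=\max_x\varrho_x(v),\quad d_f(v,s):=\min_{x:\,\varrho_x(v)=s}\ell x,\quad h_f(v,t):=\max_x\,(t\varrho_x(v)-\ell x), \]
where $x$ ranges over the admissible $r\to v$ flows with $x\leq f$, and $\min\varnothing=\infty$. The function $d_f(v,\cdot)$ is convex, piecewise linear and non-decreasing on $[0,\lambda_f(v)]$. Hence $d_f(v,s)=\sup_{t\geq0}(ts-h_f(v,t))$, and the functions $d_f$ and $h_f$ determine each other.

Admissible flows are special submodular flows. Therefore a linear function can be optimized over the admissible $r\to v$ flows $x\leq f$ in strongly polynomial time \cite{franktardos}, and these flows form an integral polytope if $f$ and the $\beta_u$ are integral \cite{edmondsgiles}. In the integral case $d_f(v,j)$ is attained by an integral flow for each integer $j\leq\lambda_f(v)$, as one sees by replacing $\beta_r$ with $\min\{\beta_r,j\}$. Removing cycles from a flow keeps it admissible and does not increase its length. So for $\beta_u=\rk_{M_u}$ and $f=\chi_F$ our notation agrees with that of the introduction.

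\section{The greedoid of shortest flames}\label{sec greedoid}

Lov\'asz \cite{lovasz} works with the smallest and Jo\'o \cite{joo} with the largest minimum cut around a vertex. We replace cuts by potentials. The function that takes over the role of the in-degree is L-convex in the sense of Murota \cite{murota}, and we verify the properties we need directly.

Let $W:=V\cup E$, where $e\in E$ is thought of as a node subdividing the edge $e$. A \emph{potential} is a vector $\pi\in\R^W$. An edge $e$ is \emph{active} at $\pi$ if $\pi(e^+)-\pi(e)>\ell(e)$. For $Z\subseteq W$ and $f\in\R_+^E$ let
\begin{align*}
b(Z)&:=\sum_{u\in V\setminus Z}\beta_u(\Out(u)\cap Z),\\
g_f(\pi)&:=\sum_{e\in E}f(e)\max\{\pi(e^+)-\pi(e)-\ell(e),0\}+\int_{-\infty}^{\infty}b(\{\pi>\theta\})\,d\theta .
\end{align*}
Note that $b(\varnothing)=b(W)=0$ and that $g_f$ does not change if a constant is added to $\pi$.

\begin{lem}\label{duality}
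The function $g_f$ is convex and satisfies $g_f(\pi\vee\tau)+g_f(\pi\wedge\tau)\leq g_f(\pi)+g_f(\tau)$. For $v\in V-r$ and $t\geq0$ we have
\[ h_f(v,t)=\min\{g_f(\pi):\pi(v)-\pi(r)=t\}, \]
and the minimum is attained by a potential with $\pi(r)=0$ and $0\leq\pi\leq t$.
\end{lem}
\begin{proof}
The summand of $b$ belonging to $u$ satisfies the submodular inequality for any two sets. This follows from the submodularity of $\beta_u$ if neither set contains $u$, and from its monotonicity otherwise. Thus the integral is submodular in $\pi$. So is each edge term, being a convex function of the difference of two coordinates.

By \eqref{greedy}, $g_f(\pi)$ is the maximum of
\begin{equation}\label{lagrange}
\sum_{e\in E}x(e)\bigl(\pi(e^+)-\pi(e)-\ell(e)\bigr)+\sum_{e\in E}y(e)\bigl(\pi(e)-\pi(e^-)\bigr)
\end{equation}
over $0\leq x\leq f$ and $y\in\prod_uP(\beta_u)$. In particular $g_f$ is convex. Fix $\pi(r)=0$ and $\pi(v)=t$. The other coordinates of $\pi$ are then Lagrange multipliers for the equations $x=y$ and for flow conservation outside $\{r,v\}$. By linear programming duality, the minimum of $g_f$ equals the maximum of $t(x(\In(v))-x(\Out(v)))-\ell x$ subject to these equations. After removing cycles we may assume $x(\Out(v))=0$, so this maximum is $h_f(v,t)$. Finally, replacing $\pi$ by $(\pi\vee0)\wedge t$ increases no term of $g_f$, because $\ell\geq0$ and $b\geq0$.
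\end{proof}

We say that $\pi$ is \emph{$(v,t)$-optimal for $f$} if $\pi(r)=0$, $\pi(v)=t$, $0\leq\pi\leq t$ and $g_f(\pi)=h_f(v,t)$. These potentials form a non-empty compact set closed under $\vee$ and $\wedge$. Hence there is a least and a greatest one among them.

\begin{lem}\label{basic}
Let $u\in V-r$ and $T\geq0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $f\leq c$, that $h_f(u,T)=h_c(u,T)$, and that $\sigma$ is $(u,T)$-optimal for $c$. Then $\sigma$ is $(u,T)$-optimal for $f$, and $f(e)=c(e)$ for every edge $e$ active at $\sigma$.
\item Suppose that $\sigma$ is $(u,T)$-optimal for $f$, that $\pi$ is the greatest $(v,t)$-optimal potential for $f$, and that $\pi(u)\leq T$. Then every edge with head $u$ that is active at $\pi$ is active at $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $h_f(u,T)\leq g_f(\sigma)\leq g_c(\sigma)=h_c(u,T)$.

For (b), let $\tau:=\sigma-T+\pi(u)$. Since $\pi\wedge\tau$ agrees with $\tau$ at $r$ and $u$, we have $g_f(\pi\wedge\tau)\geq h_f(u,T)=g_f(\tau)$. Submodularity gives $g_f(\pi\vee\tau)\leq g_f(\pi)$. As $\tau(r)\leq0$ and $\tau\leq\pi(u)\leq t$, the potential $\pi\vee\tau$ is $(v,t)$-optimal. Therefore $\tau\leq\pi$, and so $\pi(u)-\pi(e)\leq\sigma(u)-\sigma(e)$ for every $e$.
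\end{proof}

The next two lemmas describe the effect of deleting and of adding edges. They correspond to Lemmas 4.3 and 3.1 of \cite{joo}.

\begin{lem}\label{delete}
Let $0\leq f\leq c$ and $T\geq0$. Suppose that $h_f(u,T)=h_c(u,T)$ whenever $u$ is the head of an edge $e$ with $f(e)<c(e)$. Then $h_f(v,t)=h_c(v,t)$ for all $v\in V-r$ and $0\leq t\leq T$.
\end{lem}
\begin{proof}
Let $\pi$ be the greatest $(v,t)$-optimal potential for $f$. Consider an edge $e$ with $f(e)<c(e)$, and let $\sigma$ be $(e^+,T)$-optimal for $c$. By Lemma \ref{basic}(a), $\sigma$ is optimal for $f$ too and $e$ is not active at $\sigma$. By Lemma \ref{basic}(b), $e$ is not active at $\pi$. Hence $h_f(v,t)=g_f(\pi)=g_c(\pi)\geq h_c(v,t)$. The reverse inequality is trivial.
\end{proof}

\begin{lem}\label{add}
Let $\pi$ be the greatest $(v,t)$-optimal potential for $f$, and let $e$ be an edge with head $w$ that is active at $\pi$. Then $h_{f+\chi_e}(w,\pi(w))>h_f(w,\pi(w))$.
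\end{lem}
\begin{proof}
Suppose that equality holds, and let $\sigma$ be $(w,\pi(w))$-optimal for $f+\chi_e$. By Lemma \ref{basic}(a), $\sigma$ is optimal for $f$ and $e$ is not active at $\sigma$. This contradicts Lemma \ref{basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq j\leq\lambda_D(v)$ let $\theta(v,j):=d_D(v,j)-d_D(v,j-1)$. These numbers are non-negative and non-decreasing in $j$. List all of them, with multiplicities, as $\theta_1\leq\dots\leq\theta_n$, where $n=\sum_v\lambda_D(v)$. Put $\theta_0:=0$ and $\theta_{n+1}:=\infty$. A flame $F$ with $m$ edges satisfies $m\leq n$ and
\[ L(F)\geq\sum_vd_D(v,\varrho_F(v))=\sum_v\sum_{j\leq\varrho_F(v)}\theta(v,j)\geq\theta_1+\dots+\theta_m . \]
We call $F$ \emph{tight} if equality holds throughout.

Suppose that $F$ is tight and $t$ is a real number with $\theta_m\leq t\leq\theta_{m+1}$. Then $\theta(w,j)\leq t$ for $j\leq\varrho_F(w)$ and $\theta(w,j)\geq t$ for $j>\varrho_F(w)$. It follows that
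\[ h_F(w,t)=h_D(w,t)=t\varrho_F(w)-d_D(w,\varrho_F(w))\qquad\text{for every }w\in V-r. \]
By Lemma \ref{delete} and $\lambda_F(w)=\varrho_F(w)$ we obtain
\begin{equation}\label{profile}
h_F(w,s)=\begin{cases}h_D(w,s)&\text{if }0\leq s\leq t,\\ h_D(w,t)+(s-t)\varrho_F(w)&\text{if }s\geq t.\end{cases}
\end{equation}

Now assume $m<n$ and take $t:=\theta_{m+1}$. Choose $\varepsilon>0$ such that the interval $(t,t+\varepsilon)$ contains no number of the form $\ell(A)-\ell(B)$ with $A,B\subseteq E$.

\begin{claim}\label{step}
If $H\subseteq E$ satisfies $h_H(v,t+\varepsilon)>h_F(v,t+\varepsilon)$ for some $v$, then $F+e$ is a tight flame for some $e\in H\setminus F$.
\end{claim}
\begin{proof}
Let $\pi$ be the greatest $(v,t+\varepsilon)$-optimal potential for $F$. Then $g_H(\pi)>g_F(\pi)$, so some $e\in H\setminus F$ is active at $\pi$. Put $w:=e^+$ and $s:=\pi(w)\leq t+\varepsilon$. By Lemma \ref{add} there is an integer $j$ with
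\[ sj-d_{F+e}(w,j)>h_F(w,s). \]
The left side is at most $h_D(w,s)$, so $s>t$ by \eqref{profile}. It is also at most $h_D(w,t)+(s-t)j$, so $j>\varrho_F(w)$ by \eqref{profile}. Hence $j=\varrho_F(w)+1$. No other in-degree has changed, and thus $F+e$ is a flame.

Since $h_F(w,s)=s(j-1)-d_F(w,j-1)$, the displayed inequality says that $d_{F+e}(w,j)-d_F(w,j-1)<s\leq t+\varepsilon$. By the choice of $\varepsilon$ this difference is at most $t$. Therefore $L(F+e)\leq L(F)+\theta_{m+1}$, and $F+e$ is tight.
\end{proof}

The claim applies to $H=E$. Indeed, some $v$ has $\theta(v,\varrho_F(v)+1)=t$, and then
\begin{equation}\label{gap}
h_D(v,t+\varepsilon)\geq h_D(v,t)+\varepsilon(\varrho_F(v)+1)>h_F(v,t+\varepsilon).
\end{equation}
Starting from $\varnothing$, we get tight flames of all sizes up to $n$. So the shortest flames are exactly the tight ones.

To prove the augmentation property, let $H$ be a tight flame with $m'>m$ edges. If $\theta_{m'}>t$, then $\theta_{m'}\geq t+\varepsilon$. In this case \eqref{profile} for $H$ gives $h_H(v,t+\varepsilon)=h_D(v,t+\varepsilon)$ for all $v$, and the claim applies by \eqref{gap}. If $\theta_{m'}=t$, pick $v$ with $\varrho_H(v)>\varrho_F(v)$. Then \eqref{profile} for $F$ and $H$ gives $h_H(v,t+\varepsilon)-h_F(v,t+\varepsilon)=\varepsilon(\varrho_H(v)-\varrho_F(v))>0$, and the claim applies again.

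The bases of the greedoid are the tight flames with $n$ edges. Such an $F$ has $\varrho_F(v)=\lambda_D(v)$ for all $v$. Moreover, $t$ can be arbitrarily large in \eqref{profile}, so $h_F=h_D$ and hence $d_F=d_D$. Conversely, any $F$ with these two properties is a tight flame with $n$ edges.
\end{proof}

\section{Fractional version and optimization over the bases}\label{sec frac}

We return to arbitrary polymatroid functions $\beta_u$. Fix a capacity vector $c\in\R_+^E$ and let
\begin{align*}
\cP&:=\{f\in\R_+^E: f\leq c,\ d_f=d_c\},\\
\cB&:=\{f\in\cP:\varrho_f(v)=\lambda_c(v)\text{ for all }v\in V-r\}.
\end{align*}
In the setting of Theorem \ref{main}, with $c=\chi_E$, the integral points of $\cB$ are the bases of the greedoid.

\begin{thm}\label{frac}
The set $\cB$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $f\in\cP$ there is an $f'\in\cB$ with $f'\leq f$. In particular $\cB\neq\varnothing$.
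\item $\cB$ is the set of common bases of two polymatroids. If $c$ and the $\beta_u$ are integral, then so are these polymatroids and the polytope $\cB$.
\item If every directed cycle has positive length, then $\cB$ is the set of bases of a single polymatroid.
\item For rational data, with the $\beta_u$ given by value oracles, a linear function can be minimized over $\cB$ in strongly polynomial time. In the integral case an integral minimizer can be found.
\end{enumerate}
\end{thm}

By (a), a non-negative weight function has the same minimum over $\cB$ as over $\cP$. Throughout this section $T:=\ell(E)+1$.

\begin{lem}\label{large}
For every $f\in\R_+^E$, each flow attaining $h_f(v,T)$ has amount $\lambda_f(v)$. A vector $0\leq f\leq c$ lies in $\cP$ if and only if $h_f(v,T)=h_c(v,T)$ for all $v\in V-r$.
\end{lem}
\begin{proof}
Let $\pi$ be $(v,T)$-optimal for $f$. Since $T>\ell(E)$, some $\theta\in(0,T)$ is not a value of $\pi$ and lies in none of the intervals $[\pi(e),\pi(e)+\ell(e)]$. Put $Z:=\{\pi>\theta\}$. Every edge $e\notin Z$ with $e^+\in Z$ is active at $\pi$. It follows that $\alpha\mapsto g_f(\pi+\alpha\chi_Z)$ is affine on $[-\varepsilon,\infty)$ for a small $\varepsilon>0$, say with slope $K$. Thus $h_f(v,T+\alpha)\leq h_f(v,T)+\alpha K$ for $\alpha\geq-\varepsilon$. Letting $\alpha\to\infty$ gives $\lambda_f(v)\leq K$. Taking $\alpha=-\varepsilon$ shows that a flow attaining $h_f(v,T)$ has amount at least $K$. This proves the first statement.

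Suppose that $h_f(v,T)=h_c(v,T)$ for all $v$. Then $h_f$ and $h_c$ agree for $t\leq T$ by Lemma \ref{delete}. A flow attaining $h_f(v,T)$ attains $h_c(v,T)$ as well, so it has amount $\lambda_c(v)$ and attains both $h_f(v,t)$ and $h_c(v,t)$ for all $t\geq T$. Hence $f\in\cP$. The converse is clear.
\end{proof}

For $v\in V-r$, let $\sigma_v$ be the least $(v,T)$-optimal potential for $c$. Call an edge $e$ \emph{forced} if it is active at $\sigma_{e^+}$, and call a vector $0\leq f\leq c$ a \emph{candidate} if it agrees with $c$ on the forced edges. By Lemma \ref{basic}(a), every member of $\cP$ is a candidate. A potential $\pi$ is \emph{closed at $u$} if $\pi\geq\sigma_u-T+\pi(u)$. In that case every edge with head $u$ that is active at $\pi$ is forced.

\begin{lem}\label{closed}
Each $\sigma_v$ is closed at every $u\in V-r$. Consequently $g_f(\sigma_v)=h_c(v,T)$ for every candidate $f$.
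\end{lem}
\begin{proof}
Let $\tau:=\sigma_u-T+\sigma_v(u)$. The potential $\sigma_v\vee\tau$ is $0$ at $r$ and $T$ at $v$, so $g_c(\sigma_v\vee\tau)\geq g_c(\sigma_v)$. By submodularity $g_c(\sigma_v\wedge\tau)\leq g_c(\tau)=h_c(u,T)$. Therefore its translate $(\sigma_v+T-\sigma_v(u))\wedge\sigma_u$ is $(u,T)$-optimal for $c$. By the choice of $\sigma_u$ this translate equals $\sigma_u$, which means that $\sigma_v\geq\tau$.
\end{proof}

Partition $V-r$ into \emph{classes} by putting $u$ and $v$ together if $\sigma_u=\sigma_v$. By Lemma \ref{closed}, this happens exactly when $\sigma_u(v)=\sigma_v(u)=T$. So there is an $\eta>0$ such that
\begin{equation}\label{eta}
\sigma_u(v)+\sigma_v(u)\leq2T-\eta\qquad\text{whenever $u$ and $v$ lie in different classes.}
\end{equation}
For a class $C$, let $E_C$ be the set of edges with head in $C$. Let $f^C$ be the vector that agrees with $f$ on $E_C$ and with $c$ elsewhere.

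\begin{lem}\label{oneclass}
Let $C$ be a class with common potential $\sigma$. Let $f'\in\cP$, and let $f\leq f'$ be a candidate that agrees with $f'$ outside $E_C$. If for every $v\in C$ the potential $\sigma$ is a local minimizer of $g_f$ on $\Pi_v:=\{\pi:0\leq\pi\leq\sigma,\ \pi(v)=T\}$, then $f\in\cP$.
\end{lem}
\begin{proof}
Let $v\in C$. By convexity $\sigma$ minimizes $g_f$ on all of $\Pi_v$. Let $\pi$ be $(v,T)$-optimal for $f$. Then $\pi\vee\sigma$ equals $T$ on $C$, so it is closed at every vertex of $C$. Thus
\[ g_f(\pi\vee\sigma)=g_{f'}(\pi\vee\sigma)\geq h_c(v,T)=g_f(\sigma). \]
Submodularity yields $g_f(\pi)\geq g_f(\pi\wedge\sigma)\geq g_f(\sigma)$. Hence $h_f(v,T)=h_{f'}(v,T)$ for $v\in C$. By Lemma \ref{delete} the same holds for all $v\in V-r$, and Lemma \ref{large} gives $f\in\cP$.
\end{proof}

The main step is to show that the classes do not interact.

\begin{lem}\label{product}
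A candidate $f$ lies in $\cP$ if and only if $f^C\in\cP$ for every class $C$.
\end{lem}
\begin{proof}
Necessity follows from $f\leq f^C\leq c$. For sufficiency we pass from $c$ to $f$ one class at a time. Let $f'\in\cP$ agree with $c$ on $E_C$, and let $f''$ arise from $f'$ by taking the values of $f$ on $E_C$. We have to show that $f''\in\cP$.

Fix $v\in C$ and put $\sigma:=\sigma_v$. Let $\pi$ be a maximal minimizer of $g_{f''}$ on $\{\pi\in\Pi_v:\pi\geq\sigma-\eta\}$. By Lemma \ref{oneclass} it suffices to prove $g_{f''}(\pi)\geq h_c(v,T)$.

Consider $u\in V\setminus(C+r)$ and $\tau:=\sigma_u-T+\pi(u)$. By Lemma \ref{closed} we have $\tau\leq\sigma$, so $\pi\vee\tau$ belongs to the set over which we minimize. Let $e\in E_C$ be a non-forced edge with head $w$. By \eqref{eta} we have $\tau(w)\leq\sigma_u(w)-T+\sigma_w(u)\leq T-\eta$, and hence
\[ \pi(e)\geq\sigma(e)-\eta\geq T-\ell(e)-\eta\geq\tau(w)-\ell(e). \]
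Also $\tau(e)\geq\tau(w)-\ell(e)$, because $\sigma_u$ is closed at $w$. So $e$ is not active at $\pi\wedge\tau$. As $\pi\wedge\tau$ agrees with $\tau$ at $r$ and $u$, we conclude that
\[ g_{f''}(\pi\wedge\tau)=g_{f'}(\pi\wedge\tau)\geq h_c(u,T)=g_{f''}(\tau). \]
Thus $g_{f''}(\pi\vee\tau)\leq g_{f''}(\pi)$, and the maximality of $\pi$ gives $\tau\leq\pi$.

We have shown that $\pi$ is closed at every vertex outside $C+r$. Therefore $g_{f''}(\pi)=g_{f^C}(\pi)\geq h_c(v,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
(a) We use the trimming procedure of \cite{joo}. Given $f\in\cP$ and $v\in V-r$, take a flow $z$ attaining $h_f(v,T)$ and replace $f$ by $z$ on $\In(v)$. This does not change $h_f(v,T)$. By Lemmas \ref{delete} and \ref{large} the new vector lies in $\cP$ and has in-degree $\lambda_c(v)$ at $v$. After treating every vertex we arrive at a member of $\cB$.

\smallskip
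(b) Fix a class $C$ with potential $\sigma$, and let $A:=\{e\in E_C:\sigma(e)=T-\ell(e)\}$. Let $c'$ arise from $c$ by setting the non-forced edges of $E_C$ to zero. For $Y\subseteq W$, let $p(Y)$ be the one-sided derivative of $g_{c'}$ at $\sigma$ in direction $\chi_Y$. The function $p$ is submodular by Lemma \ref{duality}. Its values are integer combinations of values of $c$ and $b$. We claim that a candidate $f$ has $f^C\in\cP$ if and only if
\begin{equation}\label{cover}
p(Y)+f(\{e\in A\setminus Y:e^+\in Y\})\geq0\quad\text{for all }Y\subseteq W\text{ with }r\in Y,\ Y\cap C\neq\varnothing .
\end{equation}

The left side is the derivative of $g_{f^C}$ at $\sigma$ in direction $\chi_Y$. Moving in this direction keeps $\pi(v)-\pi(r)=T$ for $v\in Y\cap C$, so \eqref{cover} is necessary. For sufficiency, let $v\in C$ and $\pi\in\Pi_v$. Up to an additive constant, $\pi-\sigma$ is a non-negative combination of the characteristic vectors of its non-empty upper level sets. These sets form a chain, and all of them contain $r$ and $v$. Now $g_{f^C}$ is affine on each cell of a finite arrangement of hyperplanes of the form $\pi(i)-\pi(j)=\text{const}$. Hence its directional derivative at $\sigma$ is linear on the cone spanned by the characteristic vectors of a chain. By \eqref{cover} the derivative in direction $\pi-\sigma$ is non-negative. So $\sigma$ minimizes the convex function $g_{f^C}$ on $\Pi_v$, and Lemma \ref{oneclass} with $f'=c$ proves the claim.

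A non-forced edge of $E_C\setminus A$ does not occur in \eqref{cover}. Every $f\in\cB$ vanishes on such an edge, since otherwise lowering it would give a member of $\cP$ with an in-degree smaller than $\lambda_c$. For $v\in C$, let $m(v)$ be $\lambda_c(v)$ minus the total capacity of the forced edges entering $v$. By Lemma \ref{product}, apart from its constant coordinates $\cB$ is the product over all classes of the sets
\[ \cB_C:=\{f\in\R_+^A: f\leq c\text{ on }A,\ f(A\cap\In(v))=m(v)\text{ for }v\in C,\text{ and \eqref{cover} holds}\}. \]
These sets are non-empty by (a).

We now turn the covering constraints into packing constraints, in the manner of Frank \cite{frank}. Under the degree equations, the inequality in \eqref{cover} reads
\[ f(\{e\in A\cap Y:e^+\in Y\})\leq q(Y),\qquad\text{where }q(Y):=p(Y)+m(Y\cap C). \]
If the set on the left is empty, this holds automatically because $\cB_C\neq\varnothing$. The remaining inequalities say that $f(B)\leq q^*(B)$ for all non-empty $B\subseteq A$, where
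\[ q^*(B):=\min\{q(Y): Y\supseteq B\cup\{e^+:e\in B\}\cup\{r\}\}. \]
The function $q^*$ is non-negative since $\cB_C\neq\varnothing$, and it is submodular on intersecting pairs since $q$ is submodular. By a theorem of Edmonds \cite{edmonds}, the non-negative solutions of such a system form a polymatroid, which is integral if $q^*$ is. Adding the constraints $f\leq c$ and $f(A)\leq m(C)$, we still have a polymatroid $P_1$. The constraints $0\leq f\leq c$ and $f(A\cap\In(v))\leq m(v)$ for $v\in C$ define a second polymatroid $P_2$. Their common bases form precisely $\cB_C$. We take direct sums over the classes, together with the segments $[0,c(e)]$ for the forced edges and $\{0\}$ for the remaining ones. This proves the first assertion of (b). The integrality of $\cB$ follows from the polymatroid intersection theorem \cite{edmonds}.

\smallskip
(c) If $|C|=1$, then $P_1\subseteq P_2$ and $\cB_C$ is the set of bases of $P_1$. So it suffices to prove that all classes are singletons. For this we show that $\sigma_v(u)=T$ implies the existence of a $u\to v$ path of length zero.

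In the subdivided digraph on $W$, give length $0$ to the arc $(e^-,e)$ and length $\ell(e)$ to the arc $(e,e^+)$. Let $Z$ consist of the nodes with $\sigma_v$-value $T$ that have no path of length zero to $v$. Then $r,v\notin Z$. Lower $\sigma_v$ on $Z$ by a small $\varepsilon>0$. If $e\in Z$ and $e^+\notin Z$, then $\sigma_v(e^+)<T$ or $\ell(e)>0$, so $e$ stays inactive. If $u\in Z\cap V$, then every $e\in\Out(u)$ has $\sigma_v(e)<T$ or lies in $Z$, so the contribution of $\beta_u$ stays zero. No other term of $g_c$ can increase. Since $\sigma_v$ is the least optimal potential, $Z=\varnothing$.

\smallskip
(d) First we compute $\sigma_v$. Find a flow $z$ attaining $h_c(v,T)$. A potential with $\pi(r)=0$, $\pi(v)=T$ and $0\leq\pi\leq T$ is optimal if and only if $(x,y)=(z,z)$ maximizes \eqref{lagrange}, where $f=c$. For $x$ this is a sign condition on each coefficient. A point of $P(\beta_u)$ maximizes a linear function if and only if no feasible direction of the form $\pm\chi_e$ or $\chi_e-\chi_{e'}$ improves it, and the feasible directions can be found by submodular function minimization. Hence the optimal potentials are the solutions of an explicit system of inequalities $\pi(i)-\pi(j)\leq\text{const}$ with $\pi(r)=0$. A shortest path computation gives the least solution.

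The potentials $\sigma_v$ yield the classes, the forced edges, and $A$ and $m$ for each class. The value $p(Y)$ is a difference quotient of $g_{c'}$, with any positive step smaller than all non-zero numbers $|\sigma(i)-\sigma(j)|$ and $|\sigma(e^+)-\sigma(e)-\ell(e)|$. We evaluate $q^*$ by submodular function minimization, and from it the polymatroid function of $P_1$ by Dilworth truncation and further minimization. It remains to solve a weighted polymatroid intersection problem. All these tasks have strongly polynomial algorithms, and the last one returns an integral solution for integral polymatroids (see \cite{franktardos} and \cite[Chapters 45--49]{schrijver}).
\end{proof}

\section{Matroids on the ingoing edges}

In this section every vertex $u$ carries matroids $M_u$ on $\Out(u)$ and $N_u$ on $\In(u)$, and $\beta_u=\rk_{M_u}$. We first determine how far Theorem \ref{main} extends.

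\begin{prop}\label{uniform}
Define flames and distances with the matroid $N_v$ of the target disregarded, so that $\mu$ takes the place of $\lambda$. If all the $N_u$ are uniform, then Theorem \ref{main} remains true. For every non-uniform matroid $N$ there is a network whose flames do not form a greedoid, in which one $N_v$ equals $N$ and all the other matroids are free.
\end{prop}
\begin{proof}
A uniform $N_u$ only limits the number of paths through $u$, and truncating $M_u$ has the same effect.

A non-uniform $N$ has a circuit $C$ whose size $j$ is at most the rank of $N$. Take $j$ parallel edges from $r$ to $u$, the elements of $N_v:=N$ as parallel edges from $u$ to $v$, and $j$ parallel edges from $v$ to $w$. The edges from $r$ to $u$, the set $C$ and $j-1$ edges from $v$ to $w$ form a flame to which no edge can be added. Using an independent $j$-set in place of $C$ and all the edges from $v$ to $w$, we get a larger flame.
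\end{proof}

We turn to Theorem \ref{ingoing}. The integral max-flow min-cut theorem for polymatroidal flows \cite{lawler} states that
\begin{equation}\label{mincut}
\begin{gathered}
\lambda_D(w)=\min\{\kappa(Z):w\in Z\subseteq W-r\},\quad\text{where}\\
\kappa(Z):=b(Z)+\sum_{u\in V\cap Z}\rk_{N_u}(\In(u)\setminus Z).
\end{gathered}
\end{equation}
Here an edge from $V\setminus Z$ to $V\cap Z$ is charged to its tail if it belongs to $Z$, and to its head otherwise. As in Lemma \ref{duality}, each summand of $\kappa$ is submodular.

Fix $v\in V-r$. Put $S:=\In(v)$, $N:=N_v$, $a:=\mu_D(v)$ and $k:=\lambda_D(v)$. Let $\kappa_0$ be $\kappa$ without the summand of $N_v$. For $A\subseteq S$, let $\gamma(A)$ be the maximum number of edge-disjoint $r\to v$ paths with last edges in $A$ that obey all matroids except $N$. Applying \eqref{mincut} with the rank function $B\mapsto|B\cap A|$ in place of $\rk_N$, we see that $\gamma(A)$ is the minimum of $\kappa_0(Z)+|A\setminus Z|$ over $v\in Z\subseteq W-r$. Adding an element of $S$ to $Z$ raises $\kappa_0$ by at most one, so
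\begin{equation}\label{gamma}
\gamma(A)=\min\{\kappa_0(Z):A+v\subseteq Z\subseteq W-r\}.
\end{equation}
Thus $\gamma$ is submodular, and so it is the rank function of a matroid $G$ on $S$. This matroid has rank $a$, and the largest common independent sets of $G$ and $N$ have size $k$.

For $S',X\subseteq S$, let $\nu_{S'}(X)$ be the maximum size of a subset of $S'\setminus X$ that is independent in both $G/X$ and $N$. By the matroid intersection theorem,
\begin{equation}\label{intersection}
\gamma(X)+\nu_{S'}(X)=\min\{\gamma(A)+\rk_N(S'\setminus A):X\subseteq A\subseteq S\}.
\end{equation}
We call $e\in S$ \emph{superfluous} if $\nu_{S-e}(X)=\nu_S(X)$ for every $X\subseteq S$.

\begin{lem}\label{superfluous}
If $e$ is superfluous, then $\lambda_{D-e}(w)=\lambda_D(w)$ for every $w\in V-r$.
\end{lem}
\begin{proof}
Deleting $e$ has the same effect as making it a loop of $N$. Let $\kappa'$ be the resulting cut function and let $w\in Z\subseteq W-r$. We need $\kappa'(Z)\geq\lambda_D(w)$. This is clear if $v\notin Z$, so assume $v\in Z$ and put $X:=S\cap Z$. By \eqref{intersection} there is an $A$ with $X\subseteq A\subseteq S$ and
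\[ \gamma(A)+\rk_N(S\setminus A)\leq\gamma(X)+\rk_N((S-e)\setminus X). \]
Let $Y$ attain the minimum in \eqref{gamma} for this $A$. Since $Z\cap Y\supseteq X+v$, we have $\kappa_0(Z\cap Y)\geq\gamma(X)$. Therefore
\begin{align*}
\lambda_D(w)\leq\kappa(Z\cup Y)&\leq\kappa_0(Z)+\gamma(A)-\gamma(X)+\rk_N(S\setminus A)\\
&\leq\kappa_0(Z)+\rk_N((S-e)\setminus X)=\kappa'(Z).\qedhere
\end{align*}
\end{proof}

The next lemma is a variant of the classical fact that gammoids are representable.

\begin{lem}\label{representable}
If all the $M_u$ and $N_u$ are representable over a field $\mathbb F$, then $G$ is representable over an extension of $\mathbb F$.
\end{lem}
\begin{proof}
Let the columns of $Q_u$ and $R_u$ represent $M_u$ and $N_u$. For $u\neq r,v$ let $K_u:=R_u^{\top}X_uQ_u$, where $X_u$ is a matrix of new indeterminates. By the Cauchy--Binet formula, a square submatrix of $K_u$ is non-singular exactly when its row set is independent in $N_u$ and its column set is independent in $M_u$.

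Put $E':=E\setminus S$. Let $K$ be the matrix with column set $E$ whose rows are indexed by $E'$ and by the rows of $Q_r$, which consists of the blocks $K_u$ and $Q_r$ and is zero elsewhere. Obtain $K'$ by adding a new indeterminate $y_e$ at position $(e,e)$ for each $e\in E'$. For $A\subseteq S$ and a set $J$ of $|A|$ rows of $Q_r$,
\[ \det K'[E'\cup J,E'\cup A]=\sum_{U\subseteq E'}\pm\det K[U\cup J,U\cup A]\prod_{e\in E'\setminus U}y_e . \]
By the block structure, the term of $U$ is non-zero for some $J$ if and only if $\chi_{U\cup A}$ is an $r\to v$ flow obeying all matroids except $N$. So the determinant is non-zero for some $J$ if and only if $A$ is independent in $G$. In particular $K'[E',E']$ is non-singular, and its Schur complement in $K'$ represents $G$.
\end{proof}

The following lemma contains the bounds. Its linear part uses tensor products of representing vectors, as does the method of representative sets (see \cite{kratsch}).

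\begin{lem}\label{count}
Suppose that no element of $S$ is superfluous. Then $|S|<\binom{a+k}{k}$. If $G$ and $N$ are representable over a common field, then $|S|\leq k(a-k+1)$.
\end{lem}
\begin{proof}
All the values $\nu_{S'}(X)$ are at most $k$, so we may truncate $N$ to rank $k$. This preserves representability after extending the field.

Let $e\in S$. Choose $X$ with $\nu_{S-e}(X)<\nu_S(X)$, and let $A_e$ attain the minimum in \eqref{intersection} for $S'=S-e$. Compare this minimum with the values of $A_e$ and $A_e+e$ for $S'=S$. We find that $A_e$ does not span $e$ in $G$, and that $B_e:=S\setminus(A_e+e)$ does not span $e$ in $N$. The existence of such a partition of $S-e$ for every $e$ is inherited by subsets of $S$. Moreover $\rk_G(A_e)\leq a-1$ and $\rk_N(B_e)\leq k-1$. So for non-empty $S$, induction on the sum of the two rank bounds gives
\[ |S|\leq1+\left(\tbinom{a-1+k}{k}-1\right)+\left(\tbinom{a+k-1}{k-1}-1\right)=\tbinom{a+k}{k}-1 . \]

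Now let $G$ and $N$ be represented by vectors $\mathbf g_e\in\mathbb F^a$ and $\mathbf n_e\in\mathbb F^k$, and suppose that $|S|>k(a-k+1)$. Let $x=(x_e)_{e\in S}$ consist of indeterminates and put $\mathbb K:=\mathbb F(x)$. For $y\in\mathbb K^S$ consider the $a\times k$ matrix
\[ \Phi(y):=\sum_{e\in S}y_e\,\mathbf g_e\mathbf n_e^{\top}. \]
Let $\rho(y,X)$ be the dimension of its column space modulo the span of $\{\mathbf g_e:e\in X\}$. The Cauchy--Binet formula shows that $\rho(x,X)=\nu_S(X)$, and that $\rho(y,X)\leq\nu_{S-e}(X)$ whenever $y_e=0$. In particular the column space $U$ of $\Phi(x)$ has dimension $k$. It suffices to find a vector $y$ with a zero coordinate $y_e$ such that $\Phi(y)$ has column space $U$, for then $e$ is superfluous.

The requirement that all columns of $\Phi(y)$ lie in $U$ amounts to $k(a-k)$ linear equations. Their solution space $\Lambda$ has dimension at least $k+1$. For $y\in\Lambda$ write $\Phi(y)=\Phi(x)\Psi(y)$, where the $k\times k$ matrix $\Psi(y)$ depends linearly on $y$. Then $\det\Psi$ is a polynomial of degree $k$ on $\Lambda$, and it is non-zero since $\Psi(x)$ is the identity. The coordinate functions span the dual of $\Lambda$, so the equations $y_e=0$ define at least $k+1$ distinct hyperplanes of $\Lambda$. Over the infinite field $\mathbb K$, a non-zero polynomial of degree $k$ cannot vanish on all of them. This gives the desired $y$, a contradiction.
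\end{proof}

\begin{proof}[Proof of Theorem \ref{ingoing}]
We apply the lemmas to $F$ in place of $D$. By minimality and Lemma \ref{superfluous}, no edge of $F$ is superfluous. We have $\lambda_F(v)=\lambda_D(v)$ and $\mu_F(v)\leq\mu_D(v)$, and both bounds of Lemma \ref{count} are non-decreasing in $a$. Together with Lemma \ref{representable}, this proves (a) and the upper bound in (c).

\smallskip
For (b), let $1\leq k\leq a$. Join $r$ to each of $u_1,\dots,u_a$ by one edge. For $1\leq j\leq k$ put $I_j:=\{j\}\cup\{k+1,\dots,a\}$, and for each $i\in I_j$ add an edge $e_{ij}$ of colour $j$ from $u_i$ to $v$. A set is independent in $N_v$ if it has at most one edge of each colour. Then $\lambda_D(v)=k$, $\mu_D(v)=a$ and $\varrho_D(v)=k(a-k+1)$.

For each $e_{ij}$ add a vertex $w_{ij}$ with $k$ parallel edges from $v$ and one edge from each $u_{i'}$ with $i'\in I_j-i$. Then $\lambda_D(w_{ij})=a$, since we can use the $a-k$ direct edges and reach $v$ through $e_{ij}$ and the edges $e_{j'j'}$ with $j'\neq j$. On the other hand, every flow of amount $a$ to $w_{ij}$ saturates all edges entering $w_{ij}$. So it sends one unit through each colour, and the vertices $u_{i'}$ with $i'\in I_j-i$ send nothing to $v$. Hence it saturates $e_{ij}$. No edge entering $v$ can be deleted, and its capacity cannot even be lowered fractionally.

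\smallskip
For the lower bound in (c) we use the set system of Frankl and Wilson \cite{franklwilson} over two characteristics, an idea taken from Alon \cite{alon}. Let $p,q$ be distinct primes, let $m$ be large, and let $S$ be the family of all $(pq-1)$-subsets of $\{1,\dots,m\}$. For $s\in\{p,q\}$ and $e\in S$, let $\varphi_s(e)$ be the incidence vector of the family of $(s-1)$-subsets of $e$, over an infinite field of characteristic $s$. By Lucas' theorem,
\[ \langle\varphi_s(e),\varphi_s(e')\rangle=\binom{|e\cap e'|}{s-1}\neq0\iff|e\cap e'|\equiv-1\pmod s. \]
Put $n:=\binom{m}{q-1}$. In characteristic $p$, choose $n$-dimensional vectors $z_e$ for $e\in S$ such that any $n$ of them are independent. Let $M$ and $N$ be the matroids on $S$ represented by the vectors $\varphi_p(e)\otimes z_e$ and $\varphi_q(e)$ respectively. Note that $N$ has rank at most $n$.

Let $A_e:=\{e'\in S:|e\cap e'|\not\equiv-1\pmod p\}$, so that $e\notin A_e$. We need two facts.
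\begin{enumerate}[label=(\roman*)]
\item Any set of at most $n$ elements of $S\setminus A_e$ is independent in $M/A_e$. Indeed, the map $\langle\varphi_p(e),\cdot\rangle\otimes\mathrm{id}$ annihilates the vectors of $A_e$ and sends the vector of any other $e'$ to a non-zero multiple of $z_{e'}$.
\item The element $e$ is a coloop of $N$ restricted to $S\setminus A_e$. Indeed, every other $e'$ in this set has $|e\cap e'|<pq-1$, hence $|e\cap e'|\not\equiv-1\pmod q$. So $\langle\varphi_q(e),\cdot\rangle$ vanishes on $\varphi_q(e')$ but not on $\varphi_q(e)$.
\end{enumerate}

Take vertices $r,v$ and $u_e,w_e$ for $e\in S$. The edges $ru_e$ carry the matroid $M_r:=M$, and the edges $u_ev$ carry $N_v:=N$. Each $w_e$ receives $n$ parallel edges from $v$ and one edge from each $u_{e'}$ with $e'\in A_e$. All other matroids are free. By (i), we can route an $M$-base of $A_e$ directly to $w_e$ and at the same time an $N$-base of $S\setminus A_e$ through $v$. Thus $\lambda_D(w_e)\geq\rk_M(A_e)+\rk_N(S\setminus A_e)$. Now delete the edge $u_ev$. At most $\rk_M(A_e)$ paths to $w_e$ start in $A_e$. The others pass through $v$, and by (ii) there are fewer than $\rk_N(S\setminus A_e)$ of them. So every $F$ with $\lambda_F=\lambda_D$ satisfies
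\[ \varrho_F(v)=\binom{m}{pq-1},\qquad\text{while}\qquad\mu_D(v)\leq\rk_M(S)\leq m^{p+q-2}. \]
The ratio $(pq-1)/(p+q-2)$ can be arbitrarily large, which excludes a polynomial bound.
\end{proof}

For $k=2$ and $a=3$, the example in (b) forces in-degree $4$ at a vertex with $\lambda_D(v)=2$ and $\mu_D(v)=3$. So the fractional version of Lov\'asz' theorem fails in the full polymatroidal model, whether or not the constraint at the target is enforced.

\section{Outlook}

The bound of Theorem \ref{ingoing} is exact for matroids representable over a common field. For arbitrary matroids we did not determine the right order of growth.

\begin{quest}
Can the in-degree that is needed at $v$ to preserve $\lambda_D$ be exponential in $\mu_D(v)$?
\end{quest}

With constraints on the ingoing edges, even minimizing the number of edges is NP-hard. Given non-empty sets $S_1,\dots,S_m\subseteq\{1,\dots,n\}$, join $r$ to $u_1,\dots,u_n$ and each $u_i$ to $v$, and let $N_v$ be uniform of rank one. For each $j$ add a vertex $w_j$ with an edge from $v$ and from each $u_i$ with $i\notin S_j$. A subgraph preserves $\lambda_D$ if and only if it keeps every edge not entering $v$ and the indices of the edges $u_iv$ it keeps meet every $S_j$. This is the hitting set problem. So Theorem \ref{frac}(d) has no counterpart for subgraphs in the full model unless $\mathrm P=\mathrm{NP}$. The extremal problem, however, still makes sense in the presence of lengths.

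\begin{quest}
Suppose that all the $M_u$ and $N_u$ are representable over a common field. What is the best in-degree bound, in terms of $\lambda_D(v)$ and $\mu_D(v)$, for a subgraph that preserves the minimum length of $j$ paths to every vertex for every $j$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{The Shannon capacity of a union}, Combinatorica \textbf{18} (1998), 301--310.

\bibitem{bilo} D. Bil\`o, G. D'Angelo, L. Gual\`a, S. Leucci, G. Proietti and M. Rossi, \emph{Finding single-source shortest $p$-disjoint paths: fast computation and sparse preservers}, arXiv:2106.12293 (2021).

\bibitem{calvillo} G. Calvillo-Vives, \emph{Optimum branching systems}, Ph.D. thesis, University of Waterloo, 1978.

\bibitem{edmonds} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

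\bibitem{edmondsgiles} J. Edmonds and R. Giles, \emph{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. \textbf{1} (1977), 185--204.

\bibitem{frank} A. Frank, \emph{Rooted $k$-connections in digraphs}, Discrete Appl. Math. \textbf{157} (2009), 1242--1254.

\bibitem{franktardos} A. Frank and \'E. Tardos, \emph{An application of simultaneous Diophantine approximation in combinatorial optimization}, Combinatorica \textbf{7} (1987), 49--65.

\bibitem{franklwilson} P. Frankl and R. M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica \textbf{1} (1981), 357--368.

\bibitem{hassin} R. Hassin, \emph{Minimum cost flow with set-constraints}, Networks \textbf{12} (1982), 1--21.

\bibitem{janko} Zs. Jank\'o and A. Jo\'o, \emph{Well-order a flame}, arXiv:2602.01184 (2026).

\bibitem{joo} A. Jo\'o, \emph{Greedoids from flames}, J. Graph Theory \textbf{98} (2021), 49--56. Numbering as in arXiv:2008.09107.

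\bibitem{kratsch} S. Kratsch and M. Wahlstr\"om, \emph{Representative sets and irrelevant vertices: new tools for kernelization}, J. ACM \textbf{67} (2020), Article 16.

\bibitem{lawler} E. L. Lawler and C. U. Martel, \emph{Computing maximal ``polymatroidal'' network flows}, Math. Oper. Res. \textbf{7} (1982), 334--347.

\bibitem{lovasz} L. Lov\'asz, \emph{Connectivity in digraphs}, J. Combin. Theory Ser. B \textbf{15} (1973), 174--177.

\bibitem{murota} K. Murota, \emph{Discrete convex analysis}, SIAM, Philadelphia, 2003.

\bibitem{schrijver} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, Berlin, 2003.

\bibitem{suurballe} J. W. Suurballe and R. E. Tarjan, \emph{A quick method for finding shortest pairs of disjoint paths}, Networks \textbf{14} (1984), 325--336.

\bibitem{szeszler} D. Szeszl\'er, \emph{On some algorithmic and structural results on flames}, arXiv:2502.10052 (2025).

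\end{thebibliography}
\end{document}
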